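\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\ch}{\cosh\chi}
\newcommand{\sh}{\sinh\chi}
\journal{Physics Letters B}

\begin{document}
\begin{frontmatter}

\title{Exact static and rotating black holes with the full conformal anomaly,
and a classification of the solvable cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Very few exact black holes are known in semiclassical gravity when both the
type-A and type-B conformal anomalies are kept. The recent Kiselev solution of An
and Chen needs two conditions: equal central charges, $a=c$, and a tuned
cosmological constant, $\Lambda=3/(64\pi a)$. We show that either condition alone
suffices to obtain the general static spherical solution with $\rho=-p_r$. For
$a=c$ this gives two-parameter families of asymptotically flat, anti-de Sitter
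and de Sitter black holes in terms of one hypergeometric function, and we extend
them exactly to nonzero rotation. For the tuned $\Lambda$ the solution is
elementary. We then prove that in all other cases with $0<c/a\le9$, a range
containing the whole unitarity window, the static equation has no Liouvillian
first integral and so cannot be integrated by quadratures. Finally, we discuss
the singularities, horizons, temperature and shadow of the new black holes.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Black holes are a natural place to look for the influence of quantum fields on
gravity. In the semiclassical description the metric stays classical and is
sourced by the renormalized stress tensor $\langle T_{\mu\nu}\rangle$. This tensor
is rarely known, but for conformal fields its trace does not depend on the state.
It is given by the conformal anomaly \cite{Deser,Duff}
\begin{equation}\label{anom}
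\langle T^\mu{}_\mu\rangle=c\,C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}-aE_{(4)},
\end{equation}
where $C_{\mu\nu\rho\sigma}$ is the Weyl tensor, $E_{(4)}$ is the Gauss--Bonnet
invariant, and the scheme is chosen so that there is no $\Box R$ term. We write
$A=8\pi a>0$ and $B=8\pi c$ for the type-A and type-B coefficients.

For $B=0$ and the equation of state $\rho=-p_r$, the general static spherical
solution was found by Cai, Cao and Ohta \cite{CCO} and extended to nonzero
$\Lambda$ by Cai \cite{Cai}. Rotating and radiating versions followed
\cite{Fernandes,GT}. However, a unitary parity-preserving conformal field theory
with a unique stress tensor obeys \cite{HM,HLMPR}
\begin{equation}\label{window}
18/31\le B/A\le3,
\end{equation}
so the type-B coefficient is always comparable to the type-A one.

Much less is known for $B\ne0$. Fernandes \cite{Fernandes} treated this case
perturbatively. He also observed that for $A=B$ the trace equation involves only
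the Ricci tensor, so that Kerr is a solution. Einstein metrics at $A=B$ appear in
Refs.~\cite{Calza,Tello} as well. Recently An and Chen \cite{AC} found power-law
solutions for $\Lambda=3/(8A)$. When $A=B$ holds in addition, they factorized the
field equation and obtained the metrics
\begin{equation}\label{kis}
f=1-\frac{r^2}{4A}-\frac{\mu}{r}-Cr^{4\mp2\sqrt3},
\end{equation}
of Kiselev type \cite{Kiselev}. This value of $\Lambda$ ties the de Sitter radius
to the anomaly length $\sqrt A$. It excludes flat and anti-de Sitter asymptotics.

In this work we determine when the general static solution can be found by
quadratures, and we find it in those cases. The result is that \emph{for
$0\le B/A\le9$ the static equation is integrable by quadratures if and only if}
\begin{equation}\label{class}
B\,(B-A)\,(8A\Lambda-3)=0 .
\end{equation}
The precise meaning of integrability is given in Sec.~\ref{nogo}. The first
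factor is the case of Refs.~\cite{CCO,Cai}, and Eq.~\eqref{kis} lies where the
other two factors both vanish. For $A=B$ we also obtain exact rotating solutions,
a problem left open in Ref.~\cite{AC}.

The paper is organized as follows. In Sec.~\ref{setup} we put the field equation
in autonomous form. In Sec.~\ref{exact} we derive the new static and rotating
solutions, and in Sec.~\ref{nogo} we prove that there is no further integrable
case. Sec.~\ref{prop} describes the properties of the black holes with $A=B$, and
Sec.~\ref{concl} concludes. Newton's constant and the speed of light are set to
one.

\section{Backreaction equation with both anomalies}\label{setup}

We use the same model as Refs.~\cite{CCO,Cai,AC}. The trace of
$G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi\langle T_{\mu\nu}\rangle$ is
\begin{equation}\label{trace}
R-4\Lambda=AE_{(4)}-B\,C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}.
\end{equation}
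The anomaly does not fix the whole stress tensor. The system is closed by the
assumption $\langle T^t{}_t\rangle=\langle T^r{}_r\rangle$, which gives
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_2^2 .
\end{equation}
Once Eq.~\eqref{trace} is solved, the other Einstein equations determine a
conserved stress tensor with the trace \eqref{anom}. For $u=1-f$,
Eq.~\eqref{trace} reads \cite{GT,AC}
\begin{equation}\label{master0}
(r^2u-2Au^2)''=4\Lambda r^2-\frac{B}{3r^2}\,(r^2u''-2ru'+2u)^2 .
\end{equation}
We define
\begin{equation}\label{ydef}
f=1-\frac{r^2}{4A}(1-y),\qquad \beta=\frac BA,\qquad
\Delta=1-\frac{8A\Lambda}{3},
\end{equation}
and denote $d/d\ln r$ by a dot. Since $r^2u-2Au^2=r^4(1-y^2)/(8A)$ and
$r^2u''-2ru'+2u=-r^2(\ddot y+\dot y)/(4A)$, the radius drops out:
\begin{equation}\label{master}
\frac\beta6\,(\ddot y+\dot y)^2=2y\ddot y+2\dot y^2+14y\dot y+12(y^2-\Delta).
\end{equation}
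For $\beta=0$ this is linear in $y^2$, and
$y^2=\Delta+c_1r^{-3}+c_2r^{-4}$ is the solution of Refs.~\cite{CCO,Cai}. The
metrics \eqref{kis} have $\beta=1$ and $\Delta=0$.

For $\Delta\ge0$ the constant solutions are the vacua
\begin{equation}
y=\sigma\equiv\pm\sqrt\Delta,\qquad f=1-\lambda r^2,\qquad
\lambda=\frac{1-\sigma}{4A}.
\end{equation}
We call $\sigma>0$ the Einstein branch, because there $\lambda\to\Lambda/3$ as
$A\to0$.

\section{Exact black hole solutions}\label{exact}

\subsection{Equal central charges and arbitrary cosmological constant}

Let $w=y+\dot y/3$, so that
\begin{equation}\label{rf}
(rf)'=1-\frac{3r^2}{4A}(1-w),
\end{equation}
and put
\begin{equation}
\xi=w-\frac{\sqrt3-1}{4}\,\dot w,\qquad
\bar\xi=w+\frac{\sqrt3+1}{4}\,\dot w .
\end{equation}
Expanding the product gives
\begin{equation}
12\xi\bar\xi=12w^2+6w\dot w-\tfrac32\dot w^2
=2y\ddot y+2\dot y^2+14y\dot y+12y^2-\tfrac16(\ddot y+\dot y)^2 .
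\end{equation}
For $\beta=1$, Eq.~\eqref{master} is therefore
\begin{equation}\label{prod}
\xi\bar\xi=\Delta .
\end{equation}
At $\Delta=0$ this is the factorization of Ref.~\cite{AC}. One factor vanishes,
$w\propto r^{2\mp2\sqrt3}$, and Eq.~\eqref{kis} follows.

For $\Delta\ne0$ neither factor vanishes, and we can use $\xi$ as a parameter:
\begin{equation}\label{wxi}
w=\frac{(\sqrt3+1)\xi+(\sqrt3-1)\Delta/\xi}{2\sqrt3},\qquad
\dot w=\frac{2}{\sqrt3}\Big(\frac\Delta\xi-\xi\Big).
\end{equation}
These two expressions are compatible exactly when
\begin{equation}
\big[(\sqrt3+1)\xi^2-(\sqrt3-1)\Delta\big]\dot\xi=-4\xi(\xi^2-\Delta),
\end{equation}
which is equivalent to
\begin{equation}\label{first}
r^4\,|\xi|^{\sqrt3-1}(\xi^2-\Delta)=\text{const}.
\end{equation}
Eqs.~\eqref{wxi} and \eqref{first}, followed by one integration of
Eq.~\eqref{rf}, give the general solution for either sign of $\Delta$.

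The last integration can be written explicitly. We do so for $\Delta>0$, that is
for all $\Lambda<3/(8A)$. Setting $\xi=\sigma e^{-\chi}$ and expressing the
constant in Eq.~\eqref{first} through a new constant $q$, we have
\begin{equation}\label{chi}
e^{-\sqrt3\chi}\sh=\frac{4Aq}{\sqrt3\,\sigma r^4},\qquad
w=\sigma\Big(\ch-\frac{\sh}{\sqrt3}\Big).
\end{equation}
The metric function is then
\begin{equation}\label{sol}
\boxed{\;f=1-\frac{2M}{r}-\frac{r^2}{4A}\big[1-\sigma Y(\chi)\big],\qquad
Y=\ch+\frac{16\Phi-7+\sqrt3}{3\sqrt3+1}\,\sh\;}
\end{equation}
where $M$ is the second integration constant and
\begin{equation}
\Phi={}_2F_1\big(1,\nu;\tfrac54;X\big),\qquad
\nu=\frac{3\sqrt3+1}{8},\qquad X=1-e^{2\chi}.
\end{equation}
Since $X<1$, the function $\Phi$ is real and analytic for all real $\chi$.

To verify Eq.~\eqref{sol}, let $N=\ch-\sqrt3\sh$. Eq.~\eqref{chi} gives
$\dot\chi=-4\sh/N$. The mass term does not contribute to $w$, so the condition
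$y+\dot y/3=w$ becomes
\begin{equation}\label{check}
\mathcal DY=3\cosh^2\chi-4\sqrt3\sh\ch+3\sinh^2\chi,\qquad
\mathcal D\equiv3N-4\sh\,\partial_\chi .
\end{equation}
The hypergeometric series satisfies $4X(1-X)\Phi_X+(1-4\nu X)\Phi=1$. Hence
\begin{equation}
\begin{aligned}
\mathcal D(\ch)&=3\cosh^2\chi-3\sqrt3\sh\ch-4\sinh^2\chi,\\
\mathcal D(\sh)&=-\sh\,(\ch+3\sqrt3\sh),\\
\mathcal D(\Phi\sh)&=-\sh\,(\ch-\sh).
\end{aligned}
\end{equation}
Adding these with the coefficients in $Y$ gives Eq.~\eqref{check}.

We take the root of Eq.~\eqref{chi} with $\chi\to0$ at infinity. Expanding it and
using Eq.~\eqref{rf}, we find
\begin{equation}\label{asym}
f=1-\lambda r^2-\frac{2M}{r}+\frac{q}{r^2}+\frac{2Aq^2}{5\sigma r^6}+O(r^{-10}).
\end{equation}
On the Einstein branch the spacetime is asymptotically anti-de Sitter, flat or de
Sitter according to the sign of $\Lambda$. The constant $q$ is the analogue of
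$Q^2$ in Refs.~\cite{CCO,Cai}. It characterizes the state and may have either
sign. For $q=0$ the metric is Schwarzschild--(A)dS.

\subsection{Unequal central charges and $\Lambda=3/(8A)$}\label{crit}

Now let $\beta>0$ and $\beta\ne1$. For later use we first keep $\Delta$ arbitrary.
Define the constants $k=\sqrt{3/\beta}$ and $m=3-k^2\neq0$. Where $y\ne0$, define
\begin{equation}
s=\frac{\dot y}{y},\qquad z=s+3,\qquad
H=\frac{\ddot y+\dot y}{2ky}-k,\qquad \epsilon=\frac{6\Delta}{y^2}.
\end{equation}
Dividing Eq.~\eqref{master} by $y^2$ turns it into
\begin{equation}\label{planar}
H^2=z^2-m-\epsilon,\qquad \dot s=2k(H+k)-s^2-s,\qquad \dot\epsilon=-2s\epsilon .
\end{equation}
If $\Delta=0$, the motion takes place on a fixed conic. Writing $h$ for the value
of $H$ there, we have
\begin{equation}\label{conic}
\mathcal C:\ h^2=z^2-m,\qquad \dot s=P\equiv2k(h+k)-s^2-s .
\end{equation}
Eliminating $h$ shows that the zeros $(s_j,h_j)$ of $P$ on $\mathcal C$ are given
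by the quartic equation
\begin{equation}\label{quartic}
b(s_j)\equiv\frac{12(s_j+2)(2s_j+3)}{s_j^2(s_j+1)^2}=\beta,\qquad
h_j=k\,\frac{(s_j+3)(3s_j+4)}{s_j(s_j+1)}.
\end{equation}
These fixed points are the power laws $y\propto r^{s_j}$ of Ref.~\cite{AC}. Along
$\mathcal C$ we have $dP/ds=2kz/h-2s-1$, and so
\begin{equation}\label{gamma}
\frac1{\gamma_j}\equiv\frac{dP}{ds}\Big|_{s_j}=-\frac{4s_j^2+9s_j+4}{3s_j+4}.
\end{equation}

We now locate the roots for $0<\beta\le9$, using
\begin{equation}
\frac{db}{ds}=-\frac{12(s+3)(4s^2+9s+4)}{s^3(s+1)^3}.
\end{equation}
For $s>0$ the function $b$ decreases from $\infty$ to $0$, with $b(2)=28/3$. On
$(-1,0)$ it exceeds $192$. On $(-3/2,-1)$ it increases from $0$ to $\infty$, with
$b(-4/3)=27/2$. On $[-2,-3/2]$ it is not positive. On $(-\infty,-2)$ it rises from
$0$ to $b(-3)=1$ and then falls to $0$. Therefore
\begin{equation}\label{roots}
s_1>2,\qquad -\tfrac32<s_2<-\tfrac43,\qquad
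\begin{cases}
s_4<-3<s_3<-2, & \beta<1,\\
s_4=s_3^{*}\notin\mathbb R, & \beta>1.
\end{cases}
\end{equation}
All four roots are simple and have $h_j\ne0$.

We parametrize $\mathcal C$ by $\eta=z+h$, so that $z=(\eta+m/\eta)/2$ and
$h=(\eta-m/\eta)/2$. Then $\eta^2P$ is a quartic polynomial with roots
$\eta_j=s_j+3+h_j$ and constant term $-m^2/4$, and
\begin{equation}\label{forms}
d\ln r=\frac{ds}{P}=\frac{(\eta^2-m)\,d\eta}{2\eta^2P},\qquad
d\ln y=s\,d\ln r .
\end{equation}
The first form has residue $\gamma_j$ at $\eta_j$. The second has residue
$s_j\gamma_j$ there, and residue $1$ at $\eta=0$. Apart from the power laws, the
general solution is thus
\begin{equation}\label{sol2}
\boxed{\;r=r_0\prod_{j=1}^4(\eta-\eta_j)^{\gamma_j},\qquad
y=y_0\,\eta\prod_{j=1}^4(\eta-\eta_j)^{s_j\gamma_j}\;}
\end{equation}
with $f$ given by Eq.~\eqref{ydef}. Here $\eta$ is real, factors with real
$\eta_j$ are taken in absolute value, and conjugate factors are paired. The forms
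\eqref{forms} are rational for $\beta>9$ as well, so the solution is elementary
there too.

This family contains black holes. On the arc $h<0$, $s>s_2$, the variable $s$
decreases from $+\infty$, at a simple zero $r_1$ of $y$, to $s_2$, at $r=\infty$.
The metric is asymptotically de Sitter, with a Kiselev tail $r^{s_2+2}$. We can
choose $r_0$ so that $r_1^2<4A$, which gives $f(r_1)>0$. For $|y_0|$ large and of
the appropriate sign, $f$ is negative slightly inside $r_1$. The static region is
then bounded by a black hole horizon and a cosmological horizon.

\subsection{Rotating solutions with equal central charges}

Following Fernandes \cite{Fernandes}, we use a Kerr--Schild metric with a mass
function $\mathcal M(r,\theta)$, here on the Kerr--(A)dS congruence \cite{GLPP}.
With rotation parameter $\alpha$, it reads
\begin{equation}\label{rot}
ds^2=-\frac{D_r}{\Sigma}\,\ell^2+2\ell\,dr+\frac{\Sigma}{D_\theta}d\theta^2
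+\frac{D_\theta\sin^2\theta}{\Sigma}
\Big(\alpha\,dv-\frac{r^2+\alpha^2}{1+\lambda\alpha^2}\,d\varphi\Big)^2,
\end{equation}
where
\begin{equation}
\begin{gathered}
\ell=dv-\frac{\alpha\sin^2\theta}{1+\lambda\alpha^2}\,d\varphi,\qquad
\Sigma=r^2+\alpha^2\cos^2\theta,\\
D_\theta=1+\lambda\alpha^2\cos^2\theta,\qquad
D_r=(r^2+\alpha^2)(1-\lambda r^2)-2r\mathcal M,
\end{gathered}
\end{equation}
and $1+\lambda\alpha^2>0$. As in Ref.~\cite{Fernandes}, the ansatz plays the role
of the closure condition, and the equation to solve is Eq.~\eqref{trace}.

The metric has the form $\bar g-2\mathcal H\ell^2$, where $\bar g$ has constant
curvature $\lambda$ and $\mathcal H=-r\mathcal M/\Sigma$. The null vector
$\ell^\mu\partial_\mu=\partial_r$ is geodesic, affinely parametrized and
shear-free, with expansion $\vartheta=r/\Sigma$ and twist
$\varpi=\alpha\cos\theta/\Sigma$. M\'alek and Pravda \cite[Eqs.~(23)--(25)]{MP}
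showed that the Ricci components of positive boost weight then vanish. Thus
$R^\mu{}_\nu$ is triangular in a null frame. Their formulas give two double
eigenvalues,
\begin{equation}
\mathcal R_1=3\lambda-2\vartheta\mathcal H'-2(\vartheta^2-\varpi^2)\mathcal H,
\qquad
\mathcal R_2=3\lambda-\mathcal H''-2\vartheta\mathcal H'-4\varpi^2\mathcal H,
\end{equation}
where the prime is $\partial_r$. Substituting $\mathcal H$, we get
\begin{equation}\label{eig}
\mathcal R_1=3\lambda+\frac{2r^2\mathcal M'}{\Sigma^2},\qquad
\mathcal R_2=3\lambda+\frac{(r\mathcal M)''}{\Sigma}
-\frac{2r^2\mathcal M'}{\Sigma^2}
=\mathcal R_1+\frac{\Sigma}{2r}\,\mathcal R_1' .
\end{equation}

Define $w$ by $\mathcal R_1=3(1-w)/(4A)$, which agrees with Eq.~\eqref{rf} when
$\alpha=0$. Let the dot now mean $\partial/\partial\ln\sqrt\Sigma$ at fixed
$\theta$. Then $\mathcal R_2-\mathcal R_1=-3\dot w/(8A)$ and
$R=3(4-4w-\dot w)/(4A)$. Moreover,
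\begin{equation}
E_{(4)}-C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}
=\tfrac23R^2-2R_{\mu\nu}R^{\mu\nu}=\tfrac16R^2-2(\mathcal R_2-\mathcal R_1)^2 .
\end{equation}
For $A=B$, Eq.~\eqref{trace} therefore becomes
\begin{equation}
w^2+\tfrac12w\dot w-\tfrac18\dot w^2=\Delta .
\end{equation}
This is the static equation \eqref{prod} with $r$ replaced by $\sqrt\Sigma$.
Hence every static solution with $A=B$ has an exact rotating extension. If
$w(r)$ is the function \eqref{chi}, Eq.~\eqref{eig} gives
\begin{equation}\label{rotsol}
\boxed{\;\mathcal M(r,\theta)=M-\frac{3}{8A}\int_r^\infty
\frac{\tilde\Sigma^2}{\tilde r^2}
\Big[\sigma-w\big(\tilde\Sigma^{1/2}\big)\Big]d\tilde r\;}
\end{equation}
with $\tilde\Sigma=\tilde r^2+\alpha^2\cos^2\theta$. At large radius
$\mathcal M=M-q/(2r)+O(r^{-5})$, so the metric approaches Kerr--Newman--(A)dS.
At $\Delta=0$ we instead take $w\propto\Sigma^{1-\sqrt3}$ and $\lambda=1/(4A)$.
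This gives the rotating version of the black hole of Ref.~\cite{AC},
\begin{equation}
2\mathcal M=\mu+Cr^{5-2\sqrt3}\,
{}_2F_1\Big(\sqrt3-3,\sqrt3-\tfrac52;\sqrt3-\tfrac32;
-\frac{\alpha^2\cos^2\theta}{r^2}\Big).
\end{equation}

To see that Eq.~\eqref{rotsol} contains black holes, take $\Lambda=0$, $\sigma=1$
and $|\alpha|<M$. For small $|q|$ the metric is regular on $r\ge M$, and by
continuity from Kerr $g^{rr}=D_r/\Sigma<0$ on the whole surface $r=M$. That
surface is spacelike and can only be crossed inwards.

\section{Non-integrability of the remaining cases}\label{nogo}

A function is Liouvillian if it is built from rational functions by finitely many
algebraic operations, exponentials and integrations. We call Eq.~\eqref{master}
\emph{integrable by quadratures} if it has a nonconstant Liouvillian first
integral $I(y,\dot y)$. In the three cases of Eq.~\eqref{class}, both integration
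constants are Liouvillian functions of $(r,y,\dot y)$. The combination that is
invariant under rescaling of $r$ is such an integral. For example, it is
$M^4/q^3$ for Eq.~\eqref{sol} and $y_0$ for Eq.~\eqref{sol2}.

We now prove that no such integral exists when $\Delta\ne0$, $0<\beta\le9$ and
$\beta\ne1$. We expand about the invariant conic $\mathcal C$ and reduce the
question to rational solutions of linear equations. This strategy is in the
spirit of the variational method of Ref.~\cite{ALMP}.

\subsection{Reduction to three linear equations}

For $\Delta\ne0$ the pairs $(y,\dot y)$ and $(s,H)$ are algebraic functions of
each other. After multiplication by $H$, Eq.~\eqref{planar} is a polynomial vector
field in the $(s,H)$ plane. Singer's theorem \cite{Singer} states that a planar
polynomial vector field with a Liouvillian first integral has an integrating
factor whose logarithmic differential is rational. Our orbits are given by
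\begin{equation}
d\epsilon-F\,ds=0,\qquad F=\frac{-2s\epsilon}{2k(H+k)-s^2-s}.
\end{equation}
Suppose that $I$ exists, and write the integrating factor of this form as
$\exp[-\int(U\,ds+V\,d\epsilon)]$. Then $U$ and $V$ are rational in $(s,H)$ and
satisfy
\begin{equation}\label{UV}
\partial_\epsilon U=\partial_sV,\qquad U+FV=\partial_\epsilon F .
\end{equation}

Substituting $H=h\sqrt{1-\epsilon/h^2}$, we obtain Laurent series
$U=\sum U_n\epsilon^n$, $V=\sum V_n\epsilon^{n-1}$ and
$F=\sum_{n\ge1}F_n\epsilon^n$. Their coefficients are rational functions on
$\mathcal C$, and
\begin{equation}
F_1=-\frac{2s}{P},\qquad F_2=-\frac{2ks}{hP^2},\qquad
F_3=-\frac{ks(P+4kh)}{2h^3P^3}.
\end{equation}
In this section a prime means $d/ds$ along $\mathcal C$. The first of
Eqs.~\eqref{UV} gives $nU_n=V_n'$, so $V_0$ is a constant. The second gives
\begin{equation}\label{rec}
\frac{V_n'}{n}+\sum_{i\ge1}F_iV_{n+1-i}=(n+1)F_{n+1}\qquad(n\ne0).
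\end{equation}
We will show that none of the equations
\begin{equation}\label{three}
\text{(i)}\ \ g'+F_1g=0,\qquad
\text{(ii)}\ \ g'+F_1g=F_2,\qquad
\text{(iii)}\ \ g'+2F_1g=F_3
\end{equation}
has a nonzero rational solution on $\mathcal C$.

This contradicts Eq.~\eqref{rec}, as follows. Suppose that the lowest nonzero
coefficient of $V$ is $V_{-p}$ with $p\ge1$. Then $V_{-p}'=pF_1V_{-p}$. If $p=1$,
the function $1/V_{-1}$ solves (i). If $p\ge2$, the equation with $n=1-p$ shows
that $V_{1-p}/[(p-1)V_{-p}]$ solves (ii). So $V_n=0$ for all $n<0$. The equation
with $n=1$ is now $V_1'+F_1V_1=(2-V_0)F_2$. By (ii) it forces $V_0=2$, and then by
(i) $V_1=0$. Finally, the equation with $n=2$ says that $V_2/2$ solves (iii).

\subsection{Poles of a rational solution}

Define
\begin{equation}
J=P'+2s=\frac{2kz}{h}-1,\qquad \mathcal L_nG=PG'-nJG .
\end{equation}
We put $g=-2kG/P$ in (i) and (ii), and $g=-kG/(2P^2)$ in (iii). The three
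equations become
\begin{equation}\label{threeG}
\text{(i)}\ \ \mathcal L_1G=0,\qquad
\text{(ii)}\ \ \mathcal L_1G=\frac sh,\qquad
\text{(iii)}\ \ \mathcal L_2G=\frac{s(P+4kh)}{h^3}.
\end{equation}
At a zero of $P$, Eq.~\eqref{gamma} gives
\begin{equation}\label{tau}
J(s_j)=\frac{2s_j^2-s_j-4}{3s_j+4},\qquad
\tau_j\equiv-\frac{J}{P'}\Big|_{s_j}=\tau(s_j),\qquad
\tau(s)=\frac{2s^2-s-4}{4s^2+9s+4}.
\end{equation}
The function $\tau$ tends to $1/2$ at infinity. It increases between its poles,
because the numerator of its derivative is $22s^2+48s+32>0$. Together with
Eq.~\eqref{roots}, this gives
\begin{equation}\label{taus}
0<\tau_1<\tfrac12,\qquad \tau_2<0,\qquad
\tfrac12<\tau_4<\tau(-3)=\tfrac{17}{13}\quad\text{if }\beta<1 .
\end{equation}
If $\beta>1$, then $\tau_3$ and $\tau_4$ are not real. Indeed, for real $t$ the
equation $\tau(s)=t$ has degree at most two and discriminant $17t^2-14t+33>0$, so
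its solutions are real.

A nonzero solution of (i) behaves as $(s-s_1)^{-\tau_1}$ and cannot be rational.
This settles (i). For a rational solution of (ii) or (iii), with $n=1$ or $2$
respectively, comparison of the most singular terms gives four restrictions.
\begin{enumerate}
\item[(a)] $G$ is regular at finite points where $hP\ne0$.
\item[(b)] A pole of order $d$ at a zero of $P$ requires $d=n\tau_j$.
\item[(c)] At the two points $h=0$ we have $zP\ne0$ and $d/ds=(z/h)\,d/dh$, so
$\mathcal L_n$ raises the order of a pole by two. Hence $G$ is regular there in
(ii), and has at most simple poles in (iii).
\item[(d)] At the two points at infinity $P\sim-s^2$, while $J$ and the
right-hand sides are bounded. Growth $G\sim s^d$ with $d\ge1$ would give
$\mathcal L_nG\sim s^{d+1}$. Hence $G$ is regular there.
\end{enumerate}

\subsection{The case $\beta>1$}

Here no $n\tau_j$ is a positive integer, so (b) allows no poles. In (ii), $G$ is
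then constant, and the equation reads $G\,(h-2kz)=z-3$. This is impossible because
$1$, $z$ and $h$ are linearly independent on $\mathcal C$.

In (iii), $hG$ is regular at finite points and grows at most linearly, so
$G=(c_0+c_1z+c_2h)/h$. The equation becomes
\begin{equation}
-P(c_0z+c_1m)-2h(2kz-h)(c_0+c_1z+c_2h)=(z-3)(P+4kh).
\end{equation}
Evaluating it at $h=0$, $z=\pm\sqrt m$ gives $c_0=-1$ and $c_1=3/m$. What remains
is
\begin{equation}
(2kz-h)(c_1z+c_2h-1)+2k(z-3)=0 .
\end{equation}
The conic is invariant under $(z,h)\to(-z,-h)$. The odd part of the left-hand side
is $h$, which does not vanish identically. So (iii) has no rational solution
either.

\subsection{The case $\beta<1$}

Now $n\tau_3$ or $n\tau_4$ can be an integer, and we use a sign argument instead.
The equations are linear with real coefficients, so we may take $G$ real. Since
$m<0$, the real conic consists of an upper branch $h>0$ and a lower branch $h<0$.
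By Eq.~\eqref{quartic}, $s_4$ and $s_1$ lie on the upper branch, and $s_3$ and
$s_2$ on the lower one. By Eq.~\eqref{tau}, $J$ is positive at $s_1$ and negative
at $s_3$ and $s_4$.

Consider a closed arc between consecutive zeros of $P$, oriented by increasing
$s$. Suppose that the sign of $J$ is opposite to the interior sign of $P$ at the
initial point, and equal to it at the final point. Then \emph{for $G$ real and
regular on the arc, $\mathcal L_nG$ must vanish somewhere on it}. Otherwise we may
assume, after changing the sign of $G$, that $\mathcal L_nG$ has the sign opposite
to $P$. At the end points $G=-\mathcal L_nG/(nJ)$, so $G$ starts negative and ends
positive. But $G'=\mathcal L_nG/P<0$ at every zero of $G$, which is a
contradiction.

First let $\beta\ne5/6$. By Eq.~\eqref{taus}, $n\tau_4$ can be an integer only if
$\tau_4=1$, that is $s_4=-4$ and $\beta=5/6$. So $G$ is regular on the upper arc
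$[s_4,s_1]$. Inside this arc $P>0$, as one sees at $s=0$. Equations (ii) and (iii)
are equivalent to
\begin{equation}\label{shift}
\mathcal L_1\Big(G+\frac1{2k}\Big)=\frac{h-6k}{2kh},\qquad
\mathcal L_2\Big(G+\frac1h\Big)=\frac{2h(h-6k)-3P}{h^3}.
\end{equation}
By Eq.~\eqref{quartic}, $h_j<6k$ at an end point if $3s_j^2-7s_j-12>0$. This holds
for $s_4<-3$. It also holds for $s_1$, since $b(4)>1$ implies $s_1>4$. As $h$ is
convex in $s$, we have $h<6k$ on the whole arc. Both right-hand sides in
Eq.~\eqref{shift} are thus strictly negative, which is impossible.

It remains to treat $\beta=5/6$, where $h^2=z^2+3/5$ and $3/2<k<2$. Since
$b(-5/2)=64/75>5/6>75/98=b(-12/5)$, we have $-5/2<s_3<-12/5$ and
$22/13<\tau_3<31/17$. Hence $n\tau_3$ is not an integer. We take the arc that runs
from $s_1$ to $+\infty$ on the upper branch, passes through the point at infinity
with local coordinate $-1/s$, and continues from $-\infty$ to $s_3$ on the lower
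branch. On this arc $G$ is regular, $P<0$ in the interior, and $s/h>0$. This
excludes (ii). Equation (iii) is equivalent to
\begin{equation}\label{last}
\mathcal L_2\Big(G+\frac12\Big)=\frac{sP}{h^3}+\frac{W}{h^2},\qquad
W=4ks-2kzh+h^2 .
\end{equation}
The first term is not positive. Where $zh\ge0$ we have $zh\ge z^2$, and so
\begin{equation}
W\le4kz-(2k-1)z^2-12k+\tfrac35\le\frac{4k^2}{2k-1}-12k+\tfrac35<0 .
\end{equation}
Where $zh<0$ we have $0<z<1$ and $h^2<2$, so $W<-8k+4k+2<0$. At infinity
$W/h^2=1-2k<0$. The right-hand side of Eq.~\eqref{last} is therefore strictly
negative, which excludes (iii). This completes the proof of the criterion
\eqref{class}.

The criterion concerns the general solution, and it does not forbid special
solutions in closed form. For example, $y=\sigma+\text{const}/r^4$ solves
Eq.~\eqref{master} at $\beta=5/6$. For $\Lambda=0$ this can be read off from
Eq.~(31) of Ref.~\cite{Calza}.

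\section{Properties of the black holes with equal central charges}\label{prop}

We return to the static metric \eqref{sol}. Its Ricci eigenvalues and scalar
curvature are elementary functions of $\chi$:
\begin{equation}\label{curv}
\mathcal R_{1,2}=\frac3{4A}\Big[1-\sigma\Big(\ch\mp\frac{\sh}{\sqrt3}\Big)\Big],
\qquad R=\frac3A(1-\sigma\ch).
\end{equation}
The function $e^{-\sqrt3\chi}\sh$ increases from $-\infty$ to a maximum at
$\tanh\chi=1/\sqrt3$. The interior geometry therefore depends on the sign of
$q/\sigma$.

For $q/\sigma<0$ we have $\chi<0$, and the solution exists for all $r>0$. Put
$L^4=-8Aq/(\sqrt3\sigma)$. Near the origin Eq.~\eqref{chi} gives
$e^{-\chi}=(L/r)^{2\sqrt3-2}+O(r^{2\sqrt3-2})$. Integrating Eq.~\eqref{rf}, we find
\begin{equation}
f=1-\frac{r^2}{4A}-\frac{2M_0}{r}-Cr^{4-2\sqrt3}+O\big(r^{2\sqrt3}\big),
\end{equation}
where
\begin{equation}
C=-\frac{(3+\sqrt3)\,\sigma L^{2\sqrt3-2}}{8(5-2\sqrt3)A},\qquad
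M_0=M+\frac3{8A}\int_0^\infty r^2(w-\sigma)\,dr .
\end{equation}
The Kiselev metric of Ref.~\cite{AC} is thus the short-distance form of these
solutions for every $\Lambda<3/(8A)$.

For $q/\sigma>0$ the solution ends at the radius
\begin{equation}
r_*^4=\frac{4\sqrt2\,Aq}{\sqrt3\,\sigma}\,(2+\sqrt3)^{\sqrt3/2}.
\end{equation}
There $f$, $f'$ and $f''$ are finite, but $dR/dr$ diverges. This is milder than
the branch singularity of the type-A solution, where the curvature itself
diverges.

From now on we take the Einstein branch with $\Lambda\le0$, so that $\sigma\ge1$,
and we assume $M>0$. If $q<0$, then $w>\sigma$, which gives $(rf)'>1$ and $M_0>M$.
Since $rf$ increases from $-2M_0$ to infinity, there is exactly one horizon. If
$q>0$, then $(rf)''=-2r\mathcal R_2>0$, so there are at most two horizons. Because
$r_*$ does not depend on $M$, we have $f(r_*)<0$ for all sufficiently large $M$,
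and a single horizon then covers the singularity.

The temperature of the outer horizon $r_h$ follows from Eq.~\eqref{rf}:
\begin{equation}
T=\frac{f'(r_h)}{4\pi}=\frac1{4\pi r_h}-\frac{3r_h}{16\pi A}
\Big[1-\sigma\Big(\cosh\chi_h-\frac{\sinh\chi_h}{\sqrt3}\Big)\Big].
\end{equation}
The mass enters $f$ only through $-2M/r$. At fixed $q$ and $\Lambda$, the
condition $f(r_h)=0$ therefore gives
\begin{equation}
dM=T\,d(\pi r_h^2).
\end{equation}
The entropy defined by the first law, as in Ref.~\cite{CCO}, is thus one quarter
of the area, up to a term independent of $r_h$. Ref.~\cite{Fernandes} found a
logarithmic correction proportional to $A-B$ at leading order for $q=0$. At $A=B$
this correction is absent exactly, for every $q$.

The photon sphere satisfies $rf'=2f$, that is $3r_p^2(w-y)=8A$. The critical
impact parameter is then
\begin{equation}
\frac1{b_p^2}=\max_{r>r_h}\frac f{r^2}=\frac1{3r_p^2}-\frac{1-w(r_p)}{4A}.
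\end{equation}
We compare it with that of the Reissner--Nordstr\"om function
$f_{RN}=1-\lambda r^2-2M/r+q/r^2$ with the same asymptotic data. In terms of
$\delta=4Aq/(\sqrt3\sigma r^4)$, the latter has $w_{RN}=\sigma(1-\delta/\sqrt3)$.
Eq.~\eqref{chi} gives instead
\begin{equation}
\frac{dw}{d\delta}=-\frac{\sigma}{\sqrt3}\,e^{\sqrt3\chi}.
\end{equation}
Since $\chi$ and $\delta$ have the same sign, $w<w_{RN}$ whenever $q\ne0$.
Integrating Eq.~\eqref{rf} from infinity, we obtain
\begin{equation}
f-f_{RN}=\frac3{4Ar}\int_r^\infty\tilde r^2\,(w_{RN}-w)\,d\tilde r>0 .
\end{equation}
Hence $f_{RN}(r_h)<0$, and the maximum of $f/r^2$ exceeds that of $f_{RN}/r^2$.
For either sign of $q$, both the horizon radius and the critical impact parameter
are strictly smaller than their Reissner--Nordstr\"om values.

\section{Conclusion and Discussion}\label{concl}

We have shown that each of the two conditions behind the Kiselev solution of
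Ref.~\cite{AC} is by itself enough to integrate the static equation. For $A=B$ the
cosmological constant is free. The general solution for $\Lambda<3/(8A)$ is
Eq.~\eqref{sol}, with the rotating extension \eqref{rotsol}. This case includes
the central charges of $\mathcal N=4$ super-Yang--Mills theory, and it allows
asymptotically flat black holes of arbitrarily large mass. For $\Lambda=3/(8A)$
the ratio of central charges is free, and the general solution is
Eq.~\eqref{sol2}. Within the unitarity window \eqref{window}, no other case is
integrable by quadratures.

As in the earlier work, these results rest on a closure condition for the stress
tensor. We have not identified a quantum state that realizes it. Other open
questions are the stability of the new black holes, and the shape and regularity
of the rotating horizon. Our non-integrability proof also leaves open the range
$B/A>9$, which lies outside the unitarity window.

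\begin{thebibliography}{99}
\bibitem{Deser} S.~Deser, A.~Schwimmer, Geometric classification of conformal
anomalies in arbitrary dimensions, Phys. Lett. B 309 (1993) 279.
\bibitem{Duff} M.~J.~Duff, Twenty years of the Weyl anomaly, Class. Quant. Grav.
11 (1994) 1387.
\bibitem{CCO} R.-G.~Cai, L.-M.~Cao, N.~Ohta, Black holes in gravity with conformal
anomaly and logarithmic term in black hole entropy, JHEP 04 (2010) 082,
arXiv:0911.4379.
\bibitem{Cai} R.-G.~Cai, Thermodynamics of conformal anomaly corrected black holes
in AdS space, Phys. Lett. B 733 (2014) 183, arXiv:1405.1246.
\bibitem{Fernandes} P.~G.~S.~Fernandes, Rotating black holes in semiclassical
gravity, Phys. Rev. D 108 (2023) L061502, arXiv:2305.10382.
\bibitem{GT} M.~G\"urses, B.~Tekin, Kerr-Vaidya type radiating black holes in
semi-classical gravity with conformal anomaly, arXiv:2310.00312.
\bibitem{HM} D.~M.~Hofman, J.~Maldacena, Conformal collider physics: energy and
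charge correlations, JHEP 05 (2008) 012, arXiv:0803.1467.
\bibitem{HLMPR} D.~M.~Hofman, D.~Li, D.~Meltzer, D.~Poland, F.~Rejon-Barrera, A
proof of the conformal collider bounds, JHEP 06 (2016) 111, arXiv:1603.03771.
\bibitem{Calza} M.~Calz\'a, A.~Casalino, L.~Sebastiani, Local solutions of general
relativity in the presence of the trace anomaly, Phys. Dark Univ. 37 (2022)
101066, arXiv:2205.03329.
\bibitem{Tello} F.~Tello-Ortiz, A.~V\'asquez, K.~Bamba, G.~Mustafa, Central
charges as black-hole hair in weakly coupled trace-anomaly gravity,
arXiv:2611.30708.
\bibitem{AC} Y.-S.~An, Y.-L.~Chen, Kiselev black hole from semiclassical gravity
with conformal anomaly, arXiv:2611.34026.
\bibitem{Kiselev} V.~V.~Kiselev, Quintessence and black holes, Class. Quant. Grav.
20 (2003) 1187.
\bibitem{GLPP} G.~W.~Gibbons, H.~L\"u, D.~N.~Page, C.~N.~Pope, The general
Kerr--de Sitter metrics in all dimensions, J. Geom. Phys. 53 (2005) 49.
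\bibitem{MP} T.~M\'alek, V.~Pravda, Kerr--Schild spacetimes with (A)dS background,
Class. Quant. Grav. 28 (2011) 125011, arXiv:1009.1727.
\bibitem{ALMP} P.~B.~Acosta-Hum\'anez, J.~T.~L\'azaro, J.~J.~Morales-Ruiz,
C.~Pantazi, Differential Galois theory and non-integrability of planar polynomial
vector fields, arXiv:1707.04446.
\bibitem{Singer} M.~F.~Singer, Liouvillian first integrals of differential
equations, Trans. Amer. Math. Soc. 333 (1992) 673.
\end{thebibliography}

\end{document}
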